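# Nilpotent pieces in small characteristic and their singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $G$ is a connected reductive group over an algebraically closed field $\mathbf k$ of characteristic exponent $p\ge1$, and $\mathfrak g=\operatorname{Lie}G$. We write $\mathcal U_G,\mathcal N_{\mathfrak g},\mathcal N_{\mathfrak g^*}$ for the unipotent variety and the two nilpotent cones, and $G_{\mathbf C}$ for the complex group with the same root datum. To each unipotent class of $G_{\mathbf C}$, Lusztig [L1, L3, L4] attached a subset, called a piece, of each of these three varieties. He predicted that the pieces form a partition and that they are smooth.

The main theorem of [L4] is the partition property for $\mathcal N_{\mathfrak g^*}$ in types $A,C,D$. Type $B$ is due to Xue [X1]. Clarke and Premet [CP] proved in all types that the Hesselink strata give a partition with the predicted indexing. The identification of these strata with the pieces of [L3, L4] was completed case by case by Voggesberger [V] and Premet [P]; for the passage to $\mathfrak g^*$ see [P, §1] and [X2]. Smoothness is asserted for classical groups in [L4, 2.14] and [X1]. In general it is recorded as an open problem in [CP, 1.4], and we know of no later work on it.

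In this paper we show that the smoothness prediction is false, and we find exactly which pieces of $\mathcal N_{\mathfrak g^*}$ are smooth. *For a simple adjoint group in any characteristic, a piece of $\mathcal N_{\mathfrak g^*}$ is smooth if and only if it is a single orbit, with exactly one exception:* the piece $D_5+A_2$ in type $E_8$, $p=2$, is smooth and contains two orbits (Theorem 2.2). For classical groups we read off the answer from the partition (Theorem 3.2). Singular pieces occur for $SO_7$, $Sp_8$ and $SO_{12}$ when $p=2$, so the assertions of [L4, 2.14] and [X1] need correction. In §5 we show that pieces of $\mathcal U_G$ and of $\mathcal N_{\mathfrak g}$ can also be singular.

We begin with a short case-free proof of the partition property for every $G$, and of the fact that the closure order on pieces does not depend on $p$ (Theorem 1.3). For the partition property, what is new is the proof. The idea of comparing characteristics through a form over $\mathbf Z$ comes from [CP].

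Two questions are left open. For $p=2$, Theorem 2.2 does not cover the spin and half-spin groups or the simply connected group of type $E_7$. For $\mathcal U_G$ and $\mathcal N_{\mathfrak g}$ we give counterexamples but no classification.

*Notation.* Subvarieties carry the reduced structure. For $x$ in a $G$-module, $G_x$ is the reduced stabilizer and $\mathfrak g_x=\{t\in\mathfrak g;\ t\cdot x=0\}$. The character group of a torus $S$ is $X(S)$.

## 1.

**1.1.** Let $\mathfrak v$ be $\mathfrak g$ or $\mathfrak g^*$. Let $\mathfrak D_G$ be the set of cocharacters of $G$ whose conjugacy class corresponds to the weighted Dynkin diagram of a nilpotent orbit of $G_{\mathbf C}$.

A cocharacter $\delta$ defines a grading $\mathfrak v=\bigoplus_i\mathfrak v_i$; we call $i$ the *degree*. Thus $\mathfrak g^*_i$ is dual to $\mathfrak g_{-i}$. It also defines connected subgroups $P,L,U,U^-$ with Lie algebras $\mathfrak g_{\ge0},\mathfrak g_0,\mathfrak g_{>0},\mathfrak g_{<0}$. We add a superscript $\delta$ when necessary.

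Let $D_G$ be the set of classes $\Delta$ in $\mathfrak D_G$, where $\delta$ is identified with its conjugates under $P^\delta$. The $G$-orbits on $D_G$ correspond to the nilpotent orbits $\mathcal O$ of $G_{\mathbf C}$. Following [L3, L4], for $\delta\in\Delta$ set
$$\mathfrak v_2^!=\{x\in\mathfrak v_2;\ G_x\subset P\},\qquad \sigma^\Delta=\mathfrak v_2^!+\mathfrak v_{\ge3}.$$
Let $\Psi_{\mathfrak v}:\bigsqcup_{\Delta\in D_G}\sigma^\Delta\to\mathcal N_{\mathfrak v}$ be the obvious map. The *piece* attached to $\mathcal O$ is $\mathcal N^{\mathcal O}_{\mathfrak v}=G\sigma^\Delta$, for any $\Delta$ corresponding to $\mathcal O$.

**1.2.** Fix a Weyl group invariant inner product on cocharacters. Call $x\in\mathfrak v_2$ *unstable* if $\lim_{a\to0}\nu(a)x=0$ for some cocharacter $\nu$ of $L$ orthogonal to $\delta$. Let $\mathfrak v_2^{ss}$ be the set of the remaining vectors; for $\delta=1$ we set $\mathfrak v_2^{ss}=\{0\}$. We use the following results of [CP], which include the description of Hesselink strata by semistable vectors.

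(a) *The set $\mathfrak v_2^{ss}$ is open and $L$-stable. It is nonempty if and only if $\delta\in\mathfrak D_G$.*

(b) *For $\delta\in\Delta\in D_G$, the set $\mathfrak v_2^{ss}+\mathfrak v_{\ge3}$ depends only on $\Delta$. These sets partition $\mathcal N_{\mathfrak v}$. The stabilizer of any element of $\mathfrak v_2^{ss}+\mathfrak v_{\ge3}$ lies in $P$.*

(c) *The set $G(\mathfrak v_2^{ss}+\mathfrak v_{\ge3})$ is open and dense in the closed set $G\mathfrak v_{\ge2}$. It meets $\mathfrak v_{\ge2}$ in $\mathfrak v_2^{ss}+\mathfrak v_{\ge3}$.*

**Theorem 1.3.** *Let $G$ and $p$ be arbitrary.*

(a) *For $\delta\in\mathfrak D_G$ we have $\mathfrak v_2^!=\mathfrak v_2^{ss}$. Hence $\Psi_{\mathfrak v}$ is a bijection.*

(b) *The closure of $\mathcal N_{\mathfrak v}^{\mathcal O}$ is the union of the $\mathcal N_{\mathfrak v}^{\mathcal O'}$ with $\mathcal O'\subset\overline{\mathcal O}$.*

The proof is given in 1.5.

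**1.4.** If $p>1$, let $\mathbf K$ be an algebraic closure of the fraction field of the Witt ring of $\mathbf k$. Let $\mathfrak o$ be its valuation ring, which has residue field $\mathbf k$ and value group $\mathbf Q$. If $p=1$, let $\mathbf K=\mathfrak o=\mathbf k$. Choose a split form of $G$ over $\mathbf Z$ whose maximal torus $T$ contains the image of $\delta\in\mathfrak D_G$. We show:

(a) *Let $x\in\mathfrak v_2(\mathfrak o)$. If no element $\ne1$ of $U^-(\mathbf k)$ fixes the reduction $\bar x$, then $x$ lies in the open $L(\mathbf K)$-orbit of $\mathfrak v_2(\mathbf K)$.*

Over $\mathbf K$ we identify $\mathfrak v$ with $\mathfrak g$ by a nondegenerate invariant form. Suppose that the orbit of $x$ is not open. Then $[\mathfrak g_0,x]\ne\mathfrak g_2$, so some nonzero $y\in\mathfrak g_{-2}$ is orthogonal to $[\mathfrak g_0,x]$. This means $[x,y]=0$. Hence $u=\exp y\ne1$ is an element of $U^-(\mathbf K)$ fixing $x$.

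Write $u=\prod x_\alpha(c_\alpha)$, a product over the roots with $\langle\alpha,\delta\rangle<0$. For $a\in\mathbf K^*$ the element
$$\delta(a)u\delta(a)^{-1}=\prod x_\alpha(a^{\langle\alpha,\delta\rangle}c_\alpha)$$
also fixes $x$, since $\delta(a)x=a^2x$. The value group is divisible, so we can choose $a$ such that all these coordinates lie in $\mathfrak o$ and one of them is a unit. The reduction of this element is $\ne1$ and fixes $\bar x$. This contradiction proves (a).

**1.5.** We prove 1.3(a). By 1.2(b), $\mathfrak v_2^{ss}\subset\mathfrak v_2^!$. Suppose that $\bar x\in\mathfrak v_2^!$ is unstable. After conjugating by $L$, we may assume that $\bar x$ is a sum of vectors of positive weight for a cocharacter $\nu$ of $T$ orthogonal to $\delta$. Lift $\bar x$ to $x\in\mathfrak v_2(\mathfrak o)$ with the same property. Then $x$ is unstable over $\mathbf K$. But $U^-\cap P=\{1\}$, so $x$ lies in the open orbit by 1.4(a). That orbit is semistable by 1.2(a), a contradiction. The bijectivity of $\Psi_{\mathfrak v}$ now follows from 1.2(b).

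We prove 1.3(b). Let $\delta\in\Delta$, $\delta'\in\Delta'$ be cocharacters of $T$ corresponding to $\mathcal O,\mathcal O'$, both dominant for a Borel subgroup $B_0\supset T$. We regard $\mathcal O,\mathcal O'$ as orbits over $\mathbf K$. Let $\bar x\in\sigma^{\Delta'}$.

Assume that $\mathcal O'\subset\overline{\mathcal O}$. A lift $x\in\mathfrak v^{\delta'}_{\ge2}(\mathfrak o)$ of $\bar x$ lies in $\overline{\mathcal O}=G(\mathbf K)\mathfrak v^\delta_{\ge2}(\mathbf K)$. Since $G/P^\delta$ is projective, $G(\mathbf K)=G(\mathfrak o)P^\delta(\mathbf K)$. So $x\in G(\mathfrak o)\mathfrak v^\delta_{\ge2}(\mathfrak o)$, and $\bar x\in G\mathfrak v^\delta_{\ge2}$.

Conversely, assume that $\bar x\in G\mathfrak v^\delta_{\ge2}$. By the Bruhat decomposition, after conjugating by $B_0$ we have $\bar x\in\mathfrak v^{\delta'}_{\ge2}\cap\mathfrak v^{w\delta}_{\ge2}$ for some $w$ in the Weyl group. This intersection is a sum of weight spaces of $T$, so $\bar x$ has a lift $x$ in it. By 1.4(a), the component of $x$ in $\mathfrak v_2^{\delta'}$ lies in the open orbit. By the Dynkin–Kostant theory, $x\in\mathcal O'$. Since also $x\in\overline{\mathcal O}$, we get $\mathcal O'\subset\overline{\mathcal O}$. The theorem is proved.

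## 2.

**2.1.** In §§2–4 we take $\mathfrak v=\mathfrak g^*$. Fix $\delta\in\Delta$ corresponding to $\mathcal O\ne\{0\}$. Write $\sigma=\sigma^\Delta$ and $H=\mathcal N_{\mathfrak g^*}^{\mathcal O}$. By 1.2 and 1.3, the action map
$$\pi:G\times^P\sigma\to H$$
is proper and bijective, hence finite. Its source is smooth, but $\pi$ need not be an isomorphism.

The $G$-orbits in $H$ correspond to the $P$-orbits in $\sigma$. Their number is therefore unchanged by central isogenies. It is finite, since $\mathcal N_{\mathfrak g^*}$ has finitely many orbits [X2]. As $\mathbf k^*$ is divisible, it follows that each orbit is stable under multiplication by nonzero scalars.

**Theorem 2.2.** *Let $G$ be almost simple. If $p=2$, assume that $G$ is not a spin group, a half-spin group, or simply connected of type $E_7$.*

(a) *If $G$ is of type $E_8$, $p=2$ and $\mathcal O$ has label $D_5+A_2$, then $H$ is smooth and is a union of two orbits.*

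(b) *In every other case, $H$ is smooth if and only if it is a single $G$-orbit.*

The proof of (b) is given in 3.4 and 4.2, and that of (a) in 4.3–4.5. In 2.3 and 2.4, $G$ is arbitrary.

**2.3.** We show:

(a) *The variety $\mathfrak g_2^{*ss}$ is affine and contains a unique closed $L$-orbit.*

By 2.1, $L$ has a dense orbit in $\mathfrak g_2^*$. Let $L^\perp$ be generated by the images of the cocharacters of $L$ orthogonal to $\delta$; then $L=\delta(\mathbf k^*)L^\perp$. By the Hilbert–Mumford criterion, the unstable vectors are the common zeros of the homogeneous $L^\perp$-invariants of positive degree. Two such invariants of the same degree have an $L$-invariant ratio, so they are proportional. Hence the unstable vectors are the zeros of one polynomial, and $\mathfrak g_2^{*ss}$ is affine. Its $L$-invariant functions are constant, and invariants separate closed orbits. This proves (a).

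Fix $\xi$ in this closed orbit. Let $S$ be a maximal torus of $L_\xi$ and let $M=Z_G(S)$, with Lie algebra $\mathfrak m$. We identify $\mathfrak m^*$ with $(\mathfrak g^*)^S$, and we write $P_M,L_M,U_M$ for the intersections of $P,L,U$ with $M$. We show:

(b) *We have $S=Z(M)^0$, the pair $(M,\delta)$ is the Bala–Carter datum of $\mathcal O$, and $L_M\xi$ is open in $\mathfrak m_2^*$.*

The orbit $L\xi$ is affine, so $L_\xi^0$ is reductive [R]. Therefore $(L_M)_\xi^0=S$. The vector $\xi$ is also semistable for $M$, so $\delta\in\mathfrak D_M$ by 1.2(a). We obtain
$$\dim\mathfrak m_0-\dim S=\dim L_M\xi\le\dim\mathfrak m_2\le\dim\mathfrak m_0-\dim Z(M).$$
The last inequality holds for any element of $\mathfrak D_M$, with equality exactly when the corresponding complex orbit is distinguished. Since $S\subset Z(M)$, all terms are equal, and (b) follows.

(c) *We have $U_M\xi=\xi+\mathfrak m^*_{\ge3}$. Hence $P_M\xi$ is open in $\mathfrak m^*_{\ge2}$.*

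Let $\eta\in\xi+\mathfrak m^*_{\ge3}$. By 2.1 applied to $M$, the stabilizer in $P_M$ of the line $\mathbf k\eta$ acts on it through all of $\mathbf k^*$. So there is a cocharacter $\nu$ of $P_M$ with $\nu(a)\eta=a^c\eta$, $c>0$. Replacing $\eta$ by a $U_M$-conjugate, we may assume that $\nu$ takes values in $L_M$. Then $2\nu-c\delta$ fixes $\xi$, so it takes values in $S$ and acts trivially on $\mathfrak m^*$. Thus $\eta$ has degree $2$, that is, $\eta=\xi$.

(d) *Every nonempty closed $G$-stable subset $Z$ of $H$ contains $\xi$.*

Take $\eta\in Z\cap\sigma$. As $Z$ is stable under scalars, it contains $\lim_{a\to0}a^{-2}\delta(a)\eta\in\mathfrak g_2^{*ss}$. Now use (a).

**2.4.** By a *weight* we mean a weight of $S$. Let $\Lambda\subset X(S)$ be the set of nonzero weights of $\mathfrak g_\xi\cap\mathfrak g_{\le-2}$. By 2.3(b), it can be computed from the Bala–Carter datum, with $\xi$ a generic element of $\mathfrak m_2^*$. The computation involves only brackets of root vectors, so it is not affected by central isogenies. The lattice $X(S)$, however, is affected. We show:

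(a) *If $\Lambda=\emptyset$, then $H$ is a single orbit.*

The space $\mathfrak g^*_{\ge2}$ is dual to $\mathfrak g_{\le-2}$, and the annihilator of $\mathfrak g_{\ge0}\cdot\xi$ is $\mathfrak g_\xi\cap\mathfrak g_{\le-2}$. So the tangent space $T_\xi(P\xi)$ contains every nonzero weight space of $\mathfrak g^*_{\ge2}$. By 2.3(c), it also contains the zero weight space. Hence $P\xi$ is open in $\sigma$, and $G\xi$ is open in $H$. By 2.3(d), $G\xi=H$.

(b) *If $p>1$ and $H$ is smooth at $\xi$, then $\Lambda\subset pX(S)$.*

The fixed point scheme of a torus on a smooth variety is smooth [I]. Hence the variety $H^S$ has tangent space $(T_\xi H)^S$ at $\xi$.

Let $\eta\in H^S$, say $\eta\in\sigma^{\Delta'}$. By 1.2(b), $S$ lies in the parabolic subgroup attached to $\Delta'$, and $\eta$ vanishes on the Lie algebra of that subgroup. So every point of $H^S$ vanishes on $\operatorname{Lie}S$. Consequently so does every vector of $(T_\xi H)^S$.

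Now let $t\in\mathfrak g_\xi\cap\mathfrak g_{\le-2}$ be a nonzero vector of weight $\chi$. Choose $n\in\mathfrak g^*_{\ge2}$ of weight $-\chi$ with $n(t)=1$. We have $n\in T_\xi\sigma\subset T_\xi H$. The scheme-theoretic stabilizer of $\xi$ acts on $T_\xi H$, and its Lie algebra is $\mathfrak g_\xi$. Hence $t\cdot n\in(T_\xi H)^S$. For $h\in\operatorname{Lie}S$ we get
$$0=(t\cdot n)(h)=n([h,t])=d\chi(h).$$
Thus $d\chi=0$, that is, $\chi\in pX(S)$.

## 3.

**3.1.** In type $A$, and in types $B,C,D$ with $p\ne2$, every piece is a single orbit, by the usual classification of nilpotent orbits. In this section we assume that $p=2$ and that $G$ is $Sp(V)$ or $SO(V)$.

Let $\lambda$ be the partition of $\dim V$ attached to $\mathcal O$. Let $\mu_1>\mu_2>\cdots$ be its parts of odd multiplicity. We group them into *pairs* $(a,b)$ as follows.

- If $\dim V$ is even, the pairs are $(\mu_1,\mu_2),(\mu_3,\mu_4),\dots$. If the number of the $\mu_i$ is odd, which can happen only for $Sp(V)$, the last pair has $b=0$.
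- If $\dim V$ is odd, the pairs are $(\infty,\mu_1),(\mu_2,\mu_3),\dots$.

**Theorem 3.2.** *If some part $m$ of $\lambda$ and some pair $(a,b)$ satisfy*
$$b+2\le m\le a-2,$$
*then $H$ is singular. Otherwise $H$ is a single orbit. The same holds for the adjoint group of $G$.*

For example, the pieces $(3,3,1)$ for $SO_7$, $(4,2,2)$ for $Sp_8$, and $(5,3,3,1)$ for $SO_{12}$ are singular. The proof is given in 3.4.

**3.3.** A *chain* $[x,y]$ is a graded space with one basis vector in each degree $x,x+2,\dots,y$, together with the operator $A$ that sends each basis vector to the next and kills the last. A homomorphism of chains is determined by the image of the first basis vector. This gives:

(a) *The maps $[x,y]\to[x',y']$ of degree $d$ commuting with $A$ form a line if $\max(x'-x,y'-y)\le d\le y'-x$ and $d\equiv x'-x\pmod2$. Otherwise they are zero.*

Let $B$ be the symplectic form on $V$, or the polar form of the quadratic form. An element of $\mathfrak g^*$ determines an alternating form $\beta$ on $V$. For $SO(V)$ we have $\mathfrak g=\bigwedge^2V$, and $\beta$ is the element itself. For $Sp(V)$ the element is a quadratic form [L4, 1.3], and $\beta$ is its polar form. From $\mathfrak g_2^*$ we obtain all alternating $\beta$ with $\beta(V_i,V_j)=0$ for $i+j\ne-2$.

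Write $\lambda=(m_1,m_1,\dots,m_s,m_s)\cup\mu$. The Bala–Carter datum corresponds to a decomposition
$$V=V'\oplus\bigoplus_i(W_i\oplus W_i^*),\qquad\dim W_i=m_i,$$
where $V'$ carries the partition $\mu$. The group $X(S)$ has a basis $\varepsilon_1,\dots,\varepsilon_s$, where $S$ acts on $W_i$ by $\varepsilon_i$. Let $\beta$ be the form attached to $\xi$. On $W_i\oplus W_i^*$ we have $\beta=B(A\cdot,\cdot)$, where $W_i$ and $W_i^*$ are chains $[1-m_i,m_i-1]$.

The following is a graded case of the normal forms of Hesselink and Xue (see [X2, 2.2]).

(b) *$V'$ is a direct sum of graded blocks, orthogonal for $B$ and for $\beta$, with one block for each pair $(a,b)$.*

- *If $a<\infty$, then $\beta=B(A\cdot,\cdot)$ on the block. The block is the sum of two chains $[1-a,b-1]$ and $[1-b,a-1]$, which are isotropic and in duality under $B$.*
- *If $a=\infty$, the block has a basis $v_{1-b},v_{3-b},\dots,v_{b-1}$, indexed by degree. The nonzero pairings are $B(v_j,v_{-j})=1$ for $j\neq0$, and $\beta(v_j,v_{-2-j})=1$.*

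We indicate why this is the generic form. In the orthogonal case, a generic $\beta$ gives injections
$$\cdots\to V'_{-4}\to V'_{-2}\to(V'_0)^*.$$
In the symplectic case it gives injections $\cdots\to V'_{-3}\to V'_{-1}$, and an alternating form of maximal rank on $V'_{-1}$. In both cases we obtain a generic flag in the last space. It has an adapted basis $x_1,x_2,\dots$ in which $x_i$ comes from $V'_{1-\mu_i}$.

If $\dim V$ is even, the last space carries an alternating form. Since the flag is generic, the basis can be chosen so that this form pairs only $x_1$ with $x_2$, $x_3$ with $x_4$, and so on. If $\dim V$ is odd, the hyperplane of $(V'_0)^*$ annihilating the radical of $B$ carries a symplectic form. Then $x_1$ lies outside this hyperplane, and $x_2,x_3,\dots$ can be chosen inside it and paired consecutively.

Carry this basis to the negative degrees and take dual bases in the positive degrees. This gives (b). The argument does not need the $\mu_i$ to be distinct, since the flag can be refined to a generic complete flag.

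**3.4.** We compute $\Lambda$. An element of $\mathfrak g_\xi$ of weight $\pm\varepsilon_i\pm\varepsilon_j$ or $\pm2\varepsilon_i$ is an endomorphism of $\bigoplus(W_i\oplus W_i^*)$ commuting with $A$. By 3.3(a), it has no component of negative degree. So these weights do not occur in $\Lambda$.

The weight spaces of weight $\pm\varepsilon_i$ in $\mathfrak g$ are the spaces $\operatorname{Hom}(W,V')$, where $W$ is $W_i^*$ or $W_i$. Put $m=m_i$. An element $\phi$ of such a space kills $\xi$ if and only if it kills $\beta$, because the kernel of the polarization map has no weight $\pm\varepsilon_i$. The condition is
$$\beta(\phi w,v)=B(\phi Aw,v)\qquad(w\in W,\ v\in V').$$
It can be solved one block at a time.

For a block with $a<\infty$, the condition says $\phi A=A\phi$. By 3.3(a), nonzero solutions with values in the second chain have positive degree. The least degree of a nonzero solution with values in the first chain is $\max(m-a,b-m)$.

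For the block with $a=\infty$, let $\phi$ have degree $d$ and send the basis vector of degree $j-d$ to $c_jv_j$. Set $c_j=0$ when either vector does not exist. For $|j-d|\le m-1$ and $-b-1\le j\le b-3$, the equations are
$$c_j=c_{j+2}\ \text{ if }j\ne-2,\qquad c_j=0\ \text{ if }j=-2.$$
If $\phi\ne0$, the largest $j$ with $c_j\ne0$ must be $b-1$. Hence $d\ge b-m$. For $d=b-m$ we get a solution by taking $c_j=1$ for $\max(0,b+1-2m)\le j\le b-1$, and $c_j=0$ otherwise. So the least degree is $b-m$.

We conclude:

(a) *$\Lambda$ consists of the $\pm\varepsilon_i$ such that $b+2\le m_i\le a-2$ for some pair $(a,b)$.*

A part of $\lambda$ strictly between $b$ and $a$ has even multiplicity, so it is one of the $m_i$. Moreover $\varepsilon_i\notin2X(S)$, and this remains true for the adjoint group, whose lattice is smaller. Theorem 3.2 now follows from 2.4(a),(b). This also proves Theorem 2.2 in the classical types.

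## 4.

**4.1.** In type $E$, the orbits in a piece of $\mathcal N_{\mathfrak g^*}$ correspond bijectively to those in the corresponding piece of $\mathcal N_{\mathfrak g}$ [CP, 1.4]. We take the following facts from the tables of Liebeck and Seitz [LS, §22]; see [P, 2.5] for their interpretation in terms of pieces.

(a) *In types $E_6,E_7$ every piece is a single orbit, except for the pieces $A_3+A_2$ and $A_6$ in type $E_7$, $p=2$, which contain two orbits each.*

(b) *In type $E_8$, $p=2$, the pieces $A_3+A_2+A_1$ and $A_6+A_1$ are single orbits. The piece $D_5+A_2$ contains two orbits.*

**4.2.** We prove 2.2(b) for exceptional $G$. By 4.1(a) and the hypotheses, we may assume that $G$ is adjoint and $p>1$. By 2.4, the only case to consider is
$$\emptyset\ne\Lambda\subset pX(S).\tag{$*$}$$
Let $R\supset R_M$ be the root systems of $G$ and $M$, with respect to a maximal torus of $L$ containing $S$. Choose simple roots so that $M$ is standard. As $G$ is adjoint, the simple roots outside $R_M$ restrict to a basis of $X(S)$.

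Let $\chi\in\Lambda$. The roots whose restriction to $S$ lies in $\mathbf Z\chi$ form a closed subsystem $R_\chi$, in which $R_M$ is parabolic of corank one. Let $R'$ be the unique component of $R_\chi$ not contained in $R_M$. Then $R'\cap R_M$ is a union of components of $R_M$, and it is a maximal proper parabolic subsystem of $R'$.

Consider the adjoint group with root system $R'$, with the Bala–Carter datum induced by $(M,\delta)$. For this group, $\chi$ generates the lattice $X(S)$ and still belongs to $\Lambda$. By 2.4(b), the corresponding piece is singular. In particular, it is not a single orbit.

By $(*)$, $R'\ne R$. So $R'$ has type $A_n$, $B_n$ ($n\le4$), $C_3$, $D_n$ ($n\le8$), $E_6$ or $E_7$. By 3.1 and 4.1(a), we must have $p=2$. Theorem 3.2 with $s=1$, together with 4.1(a), leaves the following possibilities. In each of them $\delta$ is principal in $R'\cap R_M$.

| $R'$ | partition | $R'\cap R_M$ |
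|---|---|---|
| $B_3$ | $(3,3,1)$ | $A_2$ |
| $B_4$ | $(4,4,1)$ | $A_3$ |
| $D_6$ | $(5,3,3,1)$ | $A_3+A_2$ |
| $D_7$ | $(7,3,3,1)$ | $D_4+A_2$ |
| $D_8$ | $(9,3,3,1)$ | $D_5+A_2$ |
| $D_8$ | $(7,4,4,1)$ | $D_4+A_3$ |
| $E_7$ | | $A_6$ |

No parabolic subsystem of $F_4$ has a component $A_3$. No parabolic subsystem of $E_8$ has components $D_4$ and $A_3$. In $F_4$ we cannot have $R_M=A_2+\tilde A_1$: then $R_\chi=B_3+\tilde A_1$, whereas the sum of two orthogonal short roots is a root. So $R_M$ is one of
$$A_2\ \text{(long, in }F_4),\quad A_3+A_2,\quad D_4+A_2,\quad A_6,\quad A_3+A_2+A_1,\quad A_6+A_1,\quad D_5+A_2.$$

In the first four cases, $M$ is determined up to conjugacy by its type. It is a maximal Levi subgroup of a Levi subgroup of type $B_3,D_6,D_7,E_7$ respectively. We claim that the extra simple root of this larger Levi subgroup restricts, up to sign, to an element of $\Lambda$.

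For $B_3,D_6,D_7$ this is 3.4(a). For $A_6\subset E_7$ we have $\Lambda\neq\emptyset$ by 4.1(a) and 2.4(a). The nonzero weights of $E_7$ are $\pm1,\pm2$, and $\pm2\notin\Lambda$ because the corresponding $R'$ has type $A_7$. The claim follows, and it contradicts $(*)$.

In the fifth and sixth cases, $H$ is a single orbit by 4.1. The seventh case is that of 2.2(a). This proves 2.2(b).

**4.3.** In the rest of this section, $G$ has type $E_8$, $p=2$ and $\mathcal O$ has label $D_5+A_2$. We will compare the length of $\pi^{-1}(\xi)$ with the degree of $\pi$.

Here $X(S)=\mathbf Z$. Under $\mathfrak g\cong\mathfrak g^*$, the element $\xi$ corresponds to the sum $e$ of the simple root vectors of $M$. The weight spaces of weights $\pm1,\pm2,\pm3,\pm4$ are the minuscule $M$-modules
$$16\otimes3,\qquad10\otimes3,\qquad16,\qquad3,$$
denoted by their dimensions. All degrees are even. The even weight spaces form the Lie algebra $\mathfrak g'$ of a subgroup of type $D_8$, in which $\delta$ has partition $(9,3,3,1)$. We identify the root vectors of $\mathfrak g'$ with those of $\mathfrak{so}_{16}$.

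We need a remark on a block of 3.3(b) with $a,b$ odd. By 3.3(a), its endomorphisms of negative degree commuting with $A$ are spanned by maps $t_d$ from the second chain to the first, where $d$ is even and $b-a\le d<0$. On the basis $(y_j)$ of the second chain, indexed by degree, $B(t_dy_j,y_l)$ equals $1$ if $j+l+d=0$, and $0$ otherwise. The orthogonal Lie algebra of the block consists of the $t$ with $B(tv,v)=0$ for all $v$. Hence:

(a) *$t_d$ lies in the orthogonal Lie algebra if and only if $d\equiv2\pmod4$.*

We show:

(b) *$\mathfrak g_\xi\cap\mathfrak g_{<0}$ has a basis of three vectors, whose degrees and weights are $(-2,2)$, $(-2,-2)$, $(-6,0)$.*

*Even nonzero weights.* Apply 3.4 with $m=3$, $(a,b)=(9,1)$. We get one vector of degree $-2$ in each of the weights $\pm2$, and nothing in the weights $\pm4$.

*Odd weights.* In a half-spin module $16$, the degrees $-10,-8,-6$ are lines and the degrees $-4,-2,0,2$ are planes. From the weight diagram, $e$ is nonzero on each of these lines, and its matrices between consecutive planes are unitriangular in suitable orderings of the weight vectors. So $e$ is injective in degrees $\le0$. This disposes of the weights $\pm3$. A vector of degree $d\le-2$ in $16\otimes3$ killed by $e$ is a homomorphism from the chain $[-2,2]$ to $16$. It is given by a vector of degree $d-2\le-4$ killed by $e^3$, so it is zero.

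*Weight zero.* The simple roots of $M$ are part of a basis of the character lattice of a maximal torus. So $\mathfrak m_0\cdot\xi=\mathfrak m_2^*$, and by duality there is nothing in degree $-2$. In degrees $\le-4$ the isogeny type is irrelevant. The factor $A_2$ contributes nothing by 3.3(a). By (a), the factor $D_5$ contributes only $t_{-6}$. This proves (b).

**4.4.** We show:

(a) *The scheme $\pi^{-1}(\xi)$ has length at most $8$.*

This scheme is supported at one point. In the open set $U^-\times\sigma$, it is the scheme of all $u\in U^-$ with $u^{-1}\xi\in\mathfrak g^*_{\ge2}$. Since $u^{-1}\xi\in\xi+\mathfrak g^*_{\le1}$, it is the scheme-theoretic stabilizer $\Gamma$ of $\xi$ in $U^-$. So $\Gamma$ is the fibre over $\xi$ of the finite flat map $U^-\to Y=U^-\xi$.

Let $(a,s)\in\mathbf k^*\times S$ act on $U^-$ by conjugation by $\delta(a)s$, and on $\mathfrak g^*$ by $a^{-2}\delta(a)s$. The map $U^-\to Y$ is equivariant. Both varieties are smooth and affine, and $\mathbf k^*$ contracts each of them to a point. Their coordinate rings are therefore polynomial rings in eigenvectors, and $\mathbf k[U^-]$ is free over $\mathbf k[Y]$.

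Let $w_1,w_2,w_3$ be the characters listed in 4.3(b). Let $w_1',w_2',w_3'$ be the characters occurring in $T_\xi Y/\mathfrak g_{<0}\cdot\xi$. After cancelling the characters of $\mathfrak g_{<0}\cdot\xi$, the formal character of $\mathbf k[\Gamma]$ is
$$\prod_{i=1}^3\frac{1-z^{-w_i'}}{1-z^{-w_i}}.$$
This is a Laurent polynomial, and the $w_i$ are pairwise non-proportional. By unique factorization, after reordering we have $w_i'=c_iw_i$ with positive integers $c_i$. Then $\dim\mathbf k[\Gamma]=c_1c_2c_3$.

Each $w_i'$ occurs in $\mathfrak g^*$. The weights of $S$ there have absolute value at most $4$, so $c_1,c_2\le2$. The degrees in $\mathfrak m^*$ are at least $-14$, so $2-6c_3\ge-14$ and $c_3\le2$. This proves (a).

**4.5.** We show:

(a) *The kernel of $d\pi$ has dimension at least $3$ at every point.*

Let $\eta$ be a generic element of $\mathfrak g_2'^*$. We first check that the $G$-conjugates of such elements are dense in $H$.

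By 4.3(b), $\mathfrak g_0\cdot\xi+\mathfrak g_2'^*=\mathfrak g_2^*$, so $L\mathfrak g_2'^*$ is dense in $\mathfrak g_2^*$. By 4.3(b) and 2.3(c), the tangent space $T_\xi(U\xi)$ is all of $\mathfrak g^*_{\ge3}$. By semicontinuity of orbit dimensions, $U\zeta$ is dense in $\zeta+\mathfrak g^*_{\ge3}$ for generic $\zeta\in\mathfrak g_2^*$. The density follows.

The kernel of $d\pi$ over $\eta$ is $\mathfrak g_\eta\cap\mathfrak g_{<0}$, and it contains $\mathfrak g'_\eta\cap\mathfrak g'_{<0}$. It is therefore enough to show that this last space has dimension at least $3$.

By the final remark of 3.3, the form attached to $\eta$ has two blocks, with pairs $(9,3)$ and $(3,1)$. By 4.3(a), the first block gives a nonzero element $t_{-6}\in\mathfrak g'_\eta$. Also by 4.3(a), each block gives an element $t_{-2}\in\mathfrak{so}_{16}$ commuting with $A$.

The four chains have the even lengths $6,6,2,2$. On the first chain of each block, with consecutive basis vectors $y_0,y_1,\dots$, define $ty_j=jy_{j-1}$. On the dual chain, define $t$ as the transpose. Then $t\in\mathfrak{so}_{16}$ has degree $-2$, and $[t,A]=1$ because $p=2$ and the lengths are even.

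We have found a three-dimensional space of elements $t$ of degree $-2$ for which $t\cdot\beta$ is a multiple of $B$. As a linear form on $\mathfrak{so}_{16}=\bigwedge^2V$, $B$ vanishes on the root vectors and the coroots. So for these $t$, the linear form $t\cdot\eta$ on $\mathfrak g'$ vanishes on the span of the root vectors and coroots of $D_8$. This span has codimension one in $\mathfrak g'$, since the coroot lattice of $D_8$ has index $2$ in that of $E_8$. Hence $\dim(\mathfrak g'_\eta\cap\mathfrak g'_{-2})\ge2$. Together with $t_{-6}$, this proves (a).

By (a), the module of differentials of the purely inseparable extension of function fields defined by $\pi$ has dimension at least $3$. So $\deg\pi\ge2^3$. By 4.4(a), the direct image under $\pi$ of the structure sheaf has fibre of dimension at most $8$ at $\xi$. As $H$ is reduced and irreducible, this sheaf is free near $\xi$. Thus $\pi$ is faithfully flat near $\xi$. Its source is smooth, so $H$ is smooth at $\xi$.

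The singular locus of $H$ is closed and $G$-stable, so it is empty by 2.3(d). With 4.1(b), this proves 2.2(a) and completes the proof of Theorem 2.2.

## 5.

**5.1.** Let $p=2$, $G=SO_{12}$ and $\lambda=(5,3,3,1)$. There is an equivariant isomorphism $\mathfrak g\cong\mathfrak g^*$ [L4, 1.2]. So by Theorem 3.2 the corresponding piece of $\mathcal N_{\mathfrak g}$ is singular. We show:

(a) *The corresponding piece $H'$ of $\mathcal U_G$ is singular.*

Let $G_{\ge i}$ be the subgroup of $U$ generated by the root subgroups of degree $\ge i$. By [L3] and [CP], $H'$ is open in the closed set $\bigcup_g gG_{\ge2}g^{-1}$, and it contains every element of $G_{\ge2}$ whose image in $G_{\ge2}/G_{\ge3}=\mathfrak g_2$ lies in $\mathfrak g_2^!$.

In the notation of 3.3, $V=V'\oplus W\oplus W^*$, where $W$ is the chain $[-2,2]$ and $V'=[-4,0]\oplus[0,4]$. The element of $\mathfrak g_2$ corresponding to $\xi$ is $A$. Choose $u\in M\cap G_{\ge2}$ with image $A$. Then $u\in H'$. Put $N=u-1\in\operatorname{End}(V)$.

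Choose nonzero vectors $w\in W_{-2}$ and $x\in V'_{-4}$. Define $t\in\operatorname{Hom}(W,V')\subset\mathfrak g$ by
$$t(N^jw)=N^jx\qquad(j=0,1,2).$$
Since $A^3x=0$ and all degrees are even, $N^3x\in V'_{\ge4}$. The map $ut-tu:W\to V'$ kills $w$ and $Nw$, and sends $N^2w$ to $N^3x$. Hence $t-\operatorname{Ad}(u^{-1})t\in\mathfrak g_{\ge2}$.

Define $n\in\operatorname{Hom}(V',W)\subset\mathfrak g$ by $n(x)=w$ and $n(V'_{\ge-2})=0$. Then $n\in\mathfrak g_2$. The bracket $[t,n]$ lies in $\mathfrak m$, and its trace on $W$ is $1$.

**5.2.** We work over $\mathbf k[\epsilon,\epsilon']/(\epsilon^2,\epsilon'^2)$. Put $g=1+\epsilon t$. By 5.1, $g^{-1}ug$ is a point of $G_{\ge2}$. Therefore
$$g\,\bigl(g^{-1}ug\,(1+\epsilon'n)\bigr)\,g^{-1}=u\,(1+\epsilon'n+\epsilon\epsilon'[t,n])$$
is a point of $H'$. It follows that $u[t,n]\in(T_uH')^S$.

Suppose that $H'$ is smooth at $u$. As in 2.4, $u[t,n]$ is then tangent to the variety $H'^S$. This variety consists of unipotent elements of $M$, so the determinant on $W$ is identically $1$ on it. Thus $[t,n]$ has trace $0$ on $W$. This contradiction proves 5.1(a).

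The same argument applies to $\mathrm{Spin}_{12}$, by lifting $u,t,n$ and pulling back the determinant on $W$. So the smoothness asserted in property $\mathfrak P_2$ of [L1] fails even for simply connected groups.
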